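\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\title{A short proof of the finiteness of four-body central configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Four bodies have only finitely many central configurations. This is due to Hampton and Moeckel for positive masses, and to Yu and Zhu for arbitrary nonzero real masses. We give a short proof of the general theorem, with no classification of singular sequences and no computer algebra. We also determine the masses that admit a complex continuum.
\end{abstract}

\textbf{2020 AMS Subject Classification}: 70F10, 70F15.

\tableofcontents

\section{Introduction}

This paper gives a new proof that four nonzero real masses have finitely many central configurations. The question was raised by Hampton and Moeckel \cite{HM} and answered by Yu and Zhu \cite{YZ}. The proof below can be checked by hand. Its main tool is the fact that a meromorphic function without poles on a compact Riemann surface is constant.

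Distinct points $q_1,\dots,q_N\in\mathbb R^2$ with masses $m_1,\dots,m_N$ form a \emph{central configuration} if
\begin{equation}\label{cc}
\lambda q_k=\sum_{j\ne k}m_j\frac{q_k-q_j}{r_{jk}^3},\qquad k=1,\dots,N,
\end{equation}
where $r_{jk}=|q_j-q_k|$ and $\lambda$ is a real number. As in \cite{YZ} we take $\lambda\neq0$, and we count configurations up to rotations and dilations. These configurations are the shapes of the self-similar motions of the $N$-body problem. Whether positive masses always have finitely many is a question of Chazy and Wintner, known as Smale's sixth problem \cite{Smale}.

For four positive masses, Hampton and Moeckel \cite{HM} gave a computer-assisted proof. Albouy and Kaloshin \cite{AK} gave a second proof, and treated five generic positive masses, by classifying the degenerations of complex solutions with two-colored diagrams. Three recent preprints \cite{Tomar,CT,LLplane} announce finiteness for any five positive masses. The signs matter, since Roberts \cite{Roberts} found a continuum for five bodies with one negative mass. Yu and Zhu \cite{YZ} showed that four bodies admit no such example. Their proof, the only one we know for arbitrary signs, leads to fourteen diagrams. The resulting conditions on the masses are then compared case by case, with the help of Gr\"obner bases and resultants.

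Our argument runs as follows. Infinitely many solutions would give a complex algebraic curve of solutions. In the principal case the total mass is nonzero and the bodies are not collinear. Dziobek's equations then contain a multiplier $t$, which for real configurations vanishes when the bodies lie on a circle. We show that $t$ has a zero but no pole on the compactified curve, so that $t\equiv0$. This places all four bodies on the two lines $x^2+y^2=0$, and so some mutual distance vanishes, which is absurd. The collinear case and the case of zero total mass have short separate proofs.

The closest earlier argument is that of Liu and Liu \cite{LLspace} for five positive masses in space. The plan of proving that Dziobek's multiplier is holomorphic, and zero at the poles of Dziobek's variables, appears there. So do the graph used in Lemma \ref{lem:finite} and the first step of Lemma \ref{lem:pole}. Their local analysis rests on a lower bound for the potential, which requires positive masses. We replace it by four-body identities that hold for all signs, and we reach the final contradiction in a different way.

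We prove the following two results.

\begin{theorem}[Yu and Zhu]\label{thm:main}
Any four nonzero real masses have finitely many central configurations.
\end{theorem}

\begin{theorem}\label{thm:complex}
For four nonzero real masses, the complex system \eqref{sys} below has infinitely many solutions if and only if $m_1=m_2=-m_3=-m_4$ after a renumbering of the bodies.
\end{theorem}

Theorem \ref{thm:complex} sharpens \cite[Theorem 1.2]{YZ}, which leaves a second family of masses as a possible exception.

Section \ref{sec:pre} introduces the curve of solutions, and Section \ref{sec:dz} derives Dziobek's equations on it. Section \ref{sec:poles} shows that $t$ has no pole. Sections \ref{sec:nonzero} and \ref{sec:zero} treat nonzero and zero total mass, and complete the proofs. The Appendix, which is not needed for the two theorems, covers the value $\lambda=0$ left aside in \cite{YZ}.

\section{Preliminaries}\label{sec:pre}

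From now on $N=4$, and the masses are fixed, real and nonzero.

\subsection{Complex central configurations}

Write $q_k=(x_k,y_k)$. A dilation gives $\lambda=\pm1$ and a rotation gives $y_1=y_2$. Fix either value of $\lambda$. For $q=(x,y)\in\mathbb C^2$ put $q^2=x^2+y^2$, and consider the system
\begin{equation}\label{sys}
\lambda q_k=\sum_{j\ne k}m_j\frac{q_k-q_j}{r_{jk}^3},\qquad
r_{jk}^2=(q_j-q_k)^2\neq0,\qquad y_1=y_2
\end{equation}
in the complex unknowns $x_k$, $y_k$ and $r_{jk}=r_{kj}$. In the coordinates $x_k,y_k,r_{jk}^{-1}$, its solutions form a closed algebraic set $\mathcal A\subset\mathbb C^{14}$.

\begin{definition}
The total mass, the potential and the moment of inertia are
\[
m=\sum_k m_k,\qquad U=\sum_{j<k}\frac{m_jm_k}{r_{jk}},\qquad I=\sum_k m_kq_k^2 .
\]
\end{definition}

A complex algebraic set has finitely many isolated points, and each of its other points lies on an irreducible algebraic curve contained in the set. Our task is therefore to study such curves in $\mathcal A$.

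\subsection{Curves of solutions}

Let $\Gamma\subset\mathcal A$ be an irreducible curve. The normalization of its projective closure is a compact connected Riemann surface $X$. The $x_k,y_k,r_{jk}$ belong to the field $K$ of meromorphic functions on $X$. They satisfy \eqref{sys}, and they are not all constant.

\begin{definition}[Asymptotic notation]
Limits are taken at a given point of $X$. We write $f\preceq g$ if $f/g$ is bounded, $f\prec g$ if $f/g\to0$, $f\sim g$ if $f/g\to1$, and $f\approx g$ if $f\preceq g$ and $g\preceq f$.
\end{definition}

The next lemma is well known; for (b) see \cite[Lemma 2]{AK}.

\begin{lemma}\label{lem:basic}
On $X$ the following hold.
\begin{itemize}
\item[(a)] $\sum_k m_kq_k=0$.
\item[(b)] $U=\lambda I$, and $U$ and $I$ are constant.
\item[(c)] The ratios of the $r_{jk}$ are not all constant.
\end{itemize}
\end{lemma}

\begin{proof}
Multiply the $k$-th equation of \eqref{sys} by $m_k$ and sum over $k$. This gives (a). Taking instead the scalar product with $m_kq_k$ gives $\lambda I=U$, and taking it with $m_k\,dq_k$ gives $\frac\lambda2\,dI=-dU$. This proves (b).

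Suppose that the ratios are constant. Since $y_1=y_2$, we have $x_2-x_1=\pm r_{12}$ and
\[
2(x_2-x_1)(x_k-x_1)=r_{12}^2+r_{1k}^2-r_{2k}^2,\qquad
(y_k-y_1)^2=r_{1k}^2-(x_k-x_1)^2
\]
for $k=3,4$. So all the vectors $(q_k-q_j)/r_{12}$ are constant, and by \eqref{sys} so are the vectors $r_{12}^2q_k$. In particular $r_{12}^2(x_2-x_1)=\pm r_{12}^3$ is constant. Then all the coordinates are constant, a contradiction.
\end{proof}

We call $\Gamma$ \emph{collinear} if all the $y_k$ vanish identically, and \emph{planar} otherwise. We regard $e=(1,1,1,1)$, $\mu=(m_k)$, $x=(x_k)$ and $y=(y_k)$ as column vectors in $K^4$.

If $\Gamma$ is planar, then $e,x,y$ are linearly independent over $K$. Indeed, since $x_1\ne x_2$ and $y_1=y_2$, a linear relation would make all the $y_k$ equal, and then \eqref{sys} would give $y=0$. The condition $y_1=y_2$ is not used again on $\Gamma$, so we may renumber the bodies freely.

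If $\Gamma$ is collinear, then $r_{jk}=\pm(x_j-x_k)$ with fixed signs. Thus $U$ is a rational function of the differences $x_j-x_k$, homogeneous of degree $-1$. The vector $x$ takes its values in
\[
H=\Big\{\xi\in\mathbb C^4:\ \sum_k m_k\xi_k=0\Big\},
\]
which is the orthogonal complement of $e$ for the nondegenerate form $I=\sum m_k\xi_k^2$. Hence $I$ is nondegenerate on $H$ if $m\ne0$, and it induces a nondegenerate form on the plane $H/\mathbb Ce$ if $m=0$.

\section{Dziobek's equations}\label{sec:dz}

The equations of this section are known. For $m\ne0$ they go back to Dziobek \cite{Dziobek} (see also \cite{Moeckel,Albouy}), and for $m=0$ they are in Celli \cite{Celli}. We include the proofs because we need them over $K$.

Call $\Delta\in K^4$ an \emph{affine relation} if $\sum\Delta_k=0$ and $\sum\Delta_kq_k=0$. Given an affine relation, put
\[
t=\sum_k\Delta_kq_k^2,\qquad w_{jk}=\Delta_j\Delta_kr_{jk}^2 .
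\]

\begin{lemma}\label{lem:identities}
Whenever $\{i,j,k,l\}=\{1,2,3,4\}$, we have
\begin{align}
\Delta_jr_{ij}^2+\Delta_kr_{ik}^2+\Delta_lr_{il}^2&=t,\label{star}\\
w_{ij}-w_{kl}&=(\Delta_i+\Delta_j)\,t,\label{opp}\\
w_{ij}+w_{ik}+w_{jk}&=-\Delta_l\,t.\label{tri}
\end{align}
\end{lemma}

\begin{proof}
Expanding the squares $(q_i-q_j)^2$ gives \eqref{star}. Hence $w_{ij}+w_{ik}+w_{il}=\Delta_it$ for each $i$. Adding two of these four equations and subtracting the other two gives \eqref{opp}. Adding three and subtracting the fourth gives \eqref{tri}.
\end{proof}

\begin{lemma}\label{lem:dz}
Let $\Gamma$ be planar.
\begin{itemize}
\item[(a)] Let $m\neq0$ and put $c=\lambda/m\ne0$. After replacing $X$ by a branched double cover if necessary, there are $z_1,\dots,z_4\in K$ such that $\Delta=(m_kz_k)$ is an affine relation and
\begin{equation}\label{dz}
r_{jk}^{-3}=c+z_jz_k\qquad(j\ne k).
\end{equation}
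\item[(b)] Let $m=0$. Then $\mu$ is an affine relation, and
\begin{equation}\label{sigma}
r_{12}^{-3}+r_{34}^{-3}=r_{13}^{-3}+r_{24}^{-3}=r_{14}^{-3}+r_{23}^{-3}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Since $e,x,y$ are independent, the affine relations form a line $K\nu$. A symmetric matrix that annihilates $e,x,y$ has its rows in this line, so it equals $\kappa\nu\nu^T$ for some $\kappa\in K$.

Let $A$ be the symmetric matrix with $A_{jk}=m_jm_kr_{jk}^{-3}$ for $j\ne k$, and with the diagonal chosen so that $Ae=\lambda\mu$. Equations \eqref{sys} say that $Ax=Ay=0$. By Lemma \ref{lem:basic}(a), also $\mu^Tx=\mu^Ty=0$.

(a) The matrix $A-c\mu\mu^T$ annihilates $e,x,y$, so it equals $\kappa\nu\nu^T$. Adjoin $\sqrt\kappa$ to $K$ and take $\Delta=\sqrt\kappa\,\nu$.

(b) Here we may take $\nu=\mu$. Choose $b\in K^4$ with $b^Te=\lambda$ and $b^Tx=b^Ty=0$. The matrix $A-\mu b^T-b\mu^T$ annihilates $e,x,y$. Hence $r_{jk}^{-3}=\kappa+b_j/m_j+b_k/m_k$, which implies \eqref{sigma}.
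\end{proof}

\section{Exclusion of the poles of $t$}\label{sec:poles}

In this section $\Gamma$ is planar, $m\ne0$ and $\Delta_k=m_kz_k$. Put
\[
U_k=\sum_{j\ne k}\frac{m_j}{r_{jk}},\qquad S_k=\sum_{j\ne k}m_jr_{jk}^2 .
\]
Equation \eqref{dz} can be written $z_jz_kr_{jk}^2=r_{jk}^{-1}-cr_{jk}^2$. Together with \eqref{star} this gives
\begin{equation}\label{key}
w_{jk}=m_jm_k\big(r_{jk}^{-1}-cr_{jk}^2\big),\qquad z_kt=U_k-cS_k .
\end{equation}
A \emph{pole of $z$} is a point of $X$ at which some $z_k$ has a pole.

\subsection{The poles of $z$}

Near a pole of $z$, define $\epsilon\to0$ by $\epsilon^{-3}=\max_k|z_k|$. By \eqref{dz},
\begin{equation}\label{est}
r_{jk}\succeq\epsilon^2,\qquad\text{and}\qquad
r_{jk}\approx\epsilon^2\iff z_j\approx z_k\approx\epsilon^{-3}.
\end{equation}

\begin{lemma}\label{lem:pole}
At a pole of $z$ the bodies can be numbered so that $z_1\approx z_2\approx z_3\approx\epsilon^{-3}$ and $r_{14}\preceq1$. Moreover, $t$ vanishes there.
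\end{lemma}

\begin{proof}
Since $\sum m_kz_k=0$, at least two of the $z_k$ have order $\epsilon^{-3}$. If there were only two, then by \eqref{est} one term of $U$ would have order $\epsilon^{-2}$ and the others would be smaller. But $U$ is constant. So we may assume $z_1\approx z_2\approx z_3\approx\epsilon^{-3}$.

Suppose that $r_{14},r_{24},r_{34}$ all tend to infinity. Then $z_kz_4\to-c\ne0$ for $k=1,2,3$, so $z_1\sim z_2\sim z_3$ and $z_4\to0$. It follows that
\[
m_1+m_2+m_3=0,\qquad r_{12}^3\sim r_{13}^3\sim r_{23}^3 .
\]
Since $r_{12}U\to0$, there are cube roots of unity $\omega,\omega'$ such that
\begin{equation}\label{omega}
m_1m_2+\omega\,m_1m_3+\omega'm_2m_3=0 .
\end{equation}
The masses are real, so $\omega$ and $\omega'$ are both equal to $1$ or both nonreal. In the first case $m_1^2+m_2^2+m_3^2=(m_1+m_2+m_3)^2=0$, which is false. In the second case the imaginary part of \eqref{omega} gives $m_1=\pm m_2$. As $m_3\ne0$, we get $m_2=m_1$ and $m_3=-2m_1$. The real part of \eqref{omega} then reads $3m_1^2=0$, which is also false.

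We may therefore assume $r_{14}\preceq1$. Then $S_1\preceq1$ and $U_1\preceq\epsilon^{-2}$. By \eqref{key}, $t=(U_1-cS_1)/z_1\preceq\epsilon$.
\end{proof}

\subsection{The other points}

\begin{lemma}\label{lem:finite}
At a point where all the $z_k$ are finite, $t$ is finite.
\end{lemma}

\begin{proof}
Suppose that $z_k\to a_k\in\mathbb C$ for each $k$, and that $t\to\infty$. Call the edge $jk$ \emph{long} if $r_{jk}\to\infty$. By \eqref{dz} this means $a_ja_k=-c$. If $jk$ is not long, then $r_{jk}$ and $w_{jk}$ are bounded.

By \eqref{star}, every body lies on a long edge. In particular every $a_k$ is nonzero. By \eqref{tri}, every triangle then contains a long edge. Edges that meet pairwise either lie in a triangle, and miss the fourth body, or have a common end, and miss the opposite triangle. Hence there are two disjoint long edges, say $12$ and $34$.

\medskip
\textbf{Case 1: there is a third long edge}, say $13$. Then $a_2=a_3$ and $a_1=a_4$. We have $a_1\ne a_2$, because $\sum m_ka_k=0$ and $m\neq0$. So $a_1a_4$ and $a_2a_3$ differ from $a_1a_2=-c$, and the edges $14$ and $23$ are not long. By \eqref{opp}, the function $\Delta_1+\Delta_4=-(\Delta_2+\Delta_3)$ tends to zero. Thus $m_1+m_4=m_2+m_3=0$, contrary to $m\ne0$.

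\medskip
\textbf{Case 2: only $12$ and $34$ are long.} By \eqref{star}, each of
\[
\Delta_1r_{12}^2,\qquad\Delta_2r_{12}^2,\qquad\Delta_3r_{34}^2,\qquad\Delta_4r_{34}^2
\]
differs from $t$ by a bounded function. Hence $r_{12}\approx r_{34}$, and
\[
\Delta_1-\Delta_2\preceq r_{12}^{-2},\qquad \Delta_3-\Delta_4\preceq r_{12}^{-2}.
\]
Since $\Delta_1+\Delta_2=-(\Delta_3+\Delta_4)$, we get $\Delta_1\sim-\Delta_3$, and so $(r_{12}/r_{34})^2\to-1$. The same relation gives
\[
4(\Delta_1\Delta_2-\Delta_3\Delta_4)=(\Delta_3-\Delta_4)^2-(\Delta_1-\Delta_2)^2\preceq r_{12}^{-4}.
\]
By \eqref{dz} this says that
\[
m_1m_2\big(r_{12}^{-3}-c\big)-m_3m_4\big(r_{34}^{-3}-c\big)\preceq r_{12}^{-4}.
\]
Passing to the limit, we find $m_1m_2=m_3m_4$. Therefore $r_{12}^{-3}-r_{34}^{-3}\preceq r_{12}^{-4}$, and $(r_{12}/r_{34})^3\to1$. No complex number has square $-1$ and cube $1$, so this case is impossible too.
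\end{proof}

\section{Finiteness of central configurations with $m\neq0$}\label{sec:nonzero}

\begin{theorem}\label{thm:nonzero}
If $m\ne0$, then $\mathcal A$ contains no curve, and so it is finite.
\end{theorem}

Suppose that $\mathcal A$ contains an irreducible curve $\Gamma$.

\subsection{The planar case}

\begin{proof}[Proof of Theorem \ref{thm:nonzero}, Part 1]
By \eqref{dz} and Lemma \ref{lem:basic}(c), some $z_k$ is nonconstant, so $z$ has a pole. By Lemmas \ref{lem:pole} and \ref{lem:finite}, the function $t$ has a zero and no pole. Hence $t\equiv0$.

Consider any pole of $z$, with the numbering of Lemma \ref{lem:pole}. By \eqref{opp}, $w_{14}=w_{23}\approx\epsilon^{-2}$. Since $r_{14}\preceq1$, the first formula in \eqref{key} gives $r_{14}\approx\epsilon^2$. By \eqref{est}, $z_4\approx\epsilon^{-3}$, and all six distances tend to zero. Thus every $S_k$ vanishes at every pole of $z$. At all other points $S_k=U_k/c$ is finite, by \eqref{key} and \eqref{dz}. Hence $S_k\equiv0$.

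On the other hand, Lemma \ref{lem:basic}(a) gives $S_k=I+mq_k^2$, and so $\sum m_kS_k=2mI$. Therefore $I=0$, and $q_k^2=0$ for every $k$. Each body thus lies on one of the two lines through the origin with slopes $\pm\sqrt{-1}$. Two bodies lie on the same line, and their distance is zero. This contradicts \eqref{sys}.
\end{proof}

\subsection{The collinear case}

\begin{proof}[Proof of Theorem \ref{thm:nonzero}, Part 2]
Take a point of $X$ at which some $x_k$ has a pole. Put bodies $j$ and $k$ in the same \emph{cluster} if $x_j-x_k\to0$. For any cluster $C$, equations \eqref{sys} give
\begin{equation}\label{cluster}
\lambda\sum_{k\in C}m_kx_k=\sum_{k\in C,\ j\notin C}\pm\frac{m_jm_k}{r_{jk}^2}\preceq1 .
\end{equation}
So a cluster that goes to infinity has total mass zero, and hence at least two bodies. Since $m\ne0$, there is exactly one such cluster $C$, and we may assume $C=\{1,2\}$ or $C=\{1,2,3\}$. The other bodies stay bounded, so \eqref{cluster} improves to
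\begin{equation}\label{cluster2}
\sum_{k\in C}m_kx_k\preceq x_1^{-2}.
\end{equation}

If $C=\{1,2\}$, then \eqref{cluster2} says that $r_{12}\preceq x_1^{-2}$, whereas the equation of body $1$ gives $r_{12}^{-2}\approx x_1$. These are incompatible. So $C=\{1,2,3\}$ and $m_1+m_2+m_3=0$. By \eqref{cluster2} and Lemma \ref{lem:basic}(a), we have $x_4\to0$ and
\[
I=\sum_{k\in C}m_k(x_k-x_1)^2+2x_1\sum_{k\in C}m_kx_k+m_4x_4^2\longrightarrow0 .
\]
Hence $I\equiv0$ and $U\equiv0$.

It follows that $x$ defines a holomorphic map from $X$ to the smooth conic $I=0$ in the projective plane $\mathbb P(H)$. This map is nonconstant by Lemma \ref{lem:basic}(c), so it is onto. Three numbers equal to $\pm m_4$ cannot have sum zero, so we may assume $m_3\ne\pm m_4$. Using $m_1+m_2=-m_3$, one checks that the point
\[
[\,m_3+m_4:m_3+m_4:m_3-m_4:2m_3\,]
\]
lies on the conic. Its first two coordinates are equal, and no other two are. At a point of $X$ above it, $r_{12}\prec r_{jk}$ for every other pair $jk$. Thus $r_{12}U\to m_1m_2\neq0$, contrary to $U\equiv0$.
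\end{proof}

\section{Finiteness of central configurations with $m=0$}\label{sec:zero}

\begin{theorem}\label{thm:zero}
If $m=0$, then every irreducible curve $\Gamma\subset\mathcal A$ is planar, and the three sums in \eqref{sigma} vanish identically on it.
\end{theorem}

\subsection{The collinear case}

\begin{proof}[Proof of Theorem \ref{thm:zero}, Part 1]
Suppose that $\Gamma$ is collinear. On the plane $E=H/\mathbb Ce$, the form $I$ is a product of two independent linear forms, and $IU^2$ is a homogeneous rational function of degree zero. By Lemma \ref{lem:basic}(c), $x$ maps $X$ onto the projective line $\mathbb P(E)$. So the constant value of $I$ on $X$ is not zero, and neither is that of $U=\lambda I$. Consequently $IU^2$ is a nonzero constant on $E$. Then $I$ is the square of a rational function on $E$, which is false.
\end{proof}

\subsection{The planar case}

\begin{proof}[Proof of Theorem \ref{thm:zero}, Part 2]
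We apply Lemma \ref{lem:identities} with $\Delta=\mu$, so that $t=I$ is constant. Let $\sigma$ be the common value of the sums in \eqref{sigma}, and suppose that $\sigma\not\equiv0$.

Some distance is nonconstant, so it has a pole. By \eqref{opp} the opposite distance has a pole at the same point, and $\sigma$ vanishes there. Hence $\sigma$ is nonconstant, and it has a pole somewhere. At that pole, each of the three pairs of opposite edges contains an edge whose length tends to zero. These three edges meet pairwise, so they have a common end or form a triangle. By \eqref{star} or \eqref{tri}, $I=0$.

Now \eqref{opp} shows that opposite distances have constant ratios. So $\sigma r_{jk}^3$ is a nonzero constant for every pair $jk$. This contradicts Lemma \ref{lem:basic}(c).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a rotation and a dilation, a central configuration gives a point of $\mathcal A$, for $\lambda=1$ or $\lambda=-1$, at which $r_{12}^{-3}+r_{34}^{-3}>0$. By Theorems \ref{thm:nonzero} and \ref{thm:zero}, no curve in $\mathcal A$ passes through this point. It is therefore one of the finitely many isolated points of $\mathcal A$.
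\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
If $\mathcal A$ is infinite, it contains an irreducible curve. By Theorems \ref{thm:nonzero} and \ref{thm:zero}, we have $m=0$, and on this curve the ratio of two opposite distances is a constant of modulus one. We use Lemma \ref{lem:identities} with $\Delta=\mu$ and $t=I$.

If $I=0$, then \eqref{opp} gives $|m_im_j|=|m_km_l|$ for all opposite pairs. So the four masses have the same modulus and sum zero, as claimed. If $I\neq0$, then \eqref{opp} shows that $r_{1k}$ is constant unless $m_k=-m_1$. At least one of $r_{12},r_{13},r_{14}$ is nonconstant, and by \eqref{star} at least two are. So two masses equal $-m_1$, and the remaining one equals $m_1$.

Conversely, let $m_1=m_2=-m_3=-m_4$. Take $d\in\mathbb R$ with $d^3=2m_1/\lambda$. For $0<\theta<\pi$ put $u=\frac d2(1,0)$ and $v=\frac d2(\cos\theta,\sin\theta)$, and consider the rectangle
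\begin{gather*}
q_1=p+u,\qquad q_2=p-u,\qquad q_3=p+v,\qquad q_4=p-v,\\
r_{12}=-r_{34}=d,\qquad r_{13}=-r_{24}=|u-v|,\qquad r_{14}=-r_{23}=|u+v|.
\end{gather*}
For every $k$, the right side of the $k$-th equation of \eqref{sys} equals
\[
\lambda(q_k-p)-m_1\Big(\frac{u-v}{|u-v|^3}+\frac{u+v}{|u+v|^3}\Big).
\]
So for each $\theta$ a suitable center $p$ gives a solution.
\end{proof}

\section{Appendix}

We show that \eqref{cc} also has finitely many real solutions, up to similarity, when $N=4$ and $\lambda=0$.

\emph{The collinear case.} We use a classical Pfaffian argument (see \cite{AM}). Number the bodies in their order along the line. The skew-symmetric matrix with entries $r_{jk}^{-2}$ above the diagonal annihilates $\mu$. But its Pfaffian
\[
(r_{12}r_{34})^{-2}-(r_{13}r_{24})^{-2}+(r_{14}r_{23})^{-2}
\]
is positive, because $r_{12}r_{34}<r_{13}r_{24}$. So there is no collinear solution.

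\emph{The planar case.} The proof of Lemma \ref{lem:dz}, carried out over $\mathbb R$, gives $A=\kappa\nu\nu^T$. Multiplying the three entries that belong to a triangle shows that $\kappa>0$. Hence $r_{jk}=1/(u_ju_k)$, where the $u_k$ are real and nonzero and $(m_ku_k^3)$ is an affine relation. Equation \eqref{star} becomes $tu_k^2=\sum_{j\ne k}m_ju_j$. If $t=0$, this linear system forces all the $u_k$ to vanish. So $t\ne0$, and the numbers $v_k=tu_k$, which determine the shape, satisfy
\[
v_k^2=\sum_{j\ne k}m_jv_j,\qquad k=1,\dots,4 .
\]
Every complex solution of this system has $\max|v_k|\le\sum|m_j|$. A bounded algebraic subset of $\mathbb C^4$ is finite, and the claim follows.

\end{document}
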